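\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ei}{\mathcal{E}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bs}{\backslash}
\newcommand{\ep}{\varepsilon}

\begin{document}
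\title[Distinction in the continuous spectrum of $\SL(n)$]{Distinction inside L-packets of $\SL(n)$:\\ the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields. By a theorem of Anandavardhanan and Matringe, degenerate Whittaker models detect the $\SL_n(\A_F)$-distinguished members of a distinguished square-integrable L-packet of $\SL_n(\A_E)$. We determine the distinguished members of every L-packet of unitary Eisenstein series, the period being the leading term of the truncated period. The Whittaker condition is always sufficient. It is necessary at the isolated points of the distinguished spectrum, and outside finitely many hyperplanes in each of its families. It is necessary in all packets if and only if $n$ is odd or $n=2$. The main tool is an extension of the period formulas of Flicker and Yamana to all unitary Eisenstein series on $\GL_n$.
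\end{abstract}
\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields with Galois involution $\theta$. We ask which members of an automorphic L-packet of $\SL_n(\A_E)$ have a non-zero period over $\SL_n(\A_F)$.

For cusp forms on $\SL_2$ the answer is due to Anandavardhanan and Prasad \cite{AP1}. Anandavardhanan and Matringe extended it to the discrete spectrum of $\SL_n$ \cite[Theorem 1.2]{AM}. Let $N_n$ be the upper triangular unipotent group, and call a character of $N_n(\A_E)$ \emph{distinguished} if it is trivial on $N_n(E+\A_F)$. Their theorem says that if a square-integrable packet has a distinguished member, then its distinguished members are those with a degenerate Whittaker model for a distinguished character of the appropriate type.

Here we remove the hypothesis of square-integrability. For $1\le i\le k$ let $\Pi_i=\Sp(d_i,\sigma_i)$ be the square-integrable representation attached to a unitary cuspidal representation $\sigma_i$ of $\GL_{r_i}(\A_E)$, and let
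\[\Pi=\Pi_1\boxplus\dots\boxplus\Pi_k\]
be the space of Eisenstein series on $\GL_n(\A_E)$ induced from $\Pi_1\otimes\dots\otimes\Pi_k$. We always assume that the \emph{blocks} $\Pi_i$ are pairwise distinct, since the Eisenstein series vanish otherwise (see \cite{GS}). These spaces make up Langlands' decomposition of the whole $L^2$-spectrum. The \emph{type} of $\Pi$ is the partition $(n_1,\dots,n_d)$ with $n_j=\sum_{d_i\ge j}r_i$. The packet $\La(\Pi)$ is the set of irreducible summands of the space of restrictions to $\SL_n(\A_E)$ of the forms in $\Pi$.

Periods of Eisenstein series diverge in general, and we use the mixed truncation $\Lambda^T$ of Jacquet, Lapid and Rogawski \cite{JLR}. The function
\[T\mapsto\int_{\SL_n(F)\bs\SL_n(\A_F)}\Lambda^T\varphi(h)\,dh\]
is an exponential polynomial. Let $p^T_{\SL}(\varphi)$ be its purely polynomial part. We call $\La(\Pi)$ \emph{distinguished} if $p^T_{\SL}$ is non-zero on $\Pi$. A member of such a packet is \emph{distinguished} if the maximal degree of $p^T_{\SL}$ on $\Pi$ is attained on it. We shall see that the coefficients in this degree are $\SL_n(\A_F)$-invariant linear forms. For $k=1$ the polynomial is constant and equal to the period integral, so these are the usual notions.

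Write $\pi^*=(\pi^\vee)^\theta$. We say that $\Pi$ is \emph{relevant} if each block $\Pi_i$ either is distinguished by $\GL_{d_ir_i}(\A_F)$, or satisfies $\Pi_i^*\simeq\Pi_j$ for some $j\ne i$. The resulting singletons and pairs are the \emph{orbits} of $\Pi$. Our main result is the following.

\begin{theorem}\label{main}
The packet $\La(\Pi)$ is distinguished if and only if some twist of $\Pi$ is relevant. Suppose that $\Pi$ is relevant, of type $(n_1,\dots,n_d)$.
\begin{enumerate}
\item A member of $\La(\Pi)$ with a degenerate Whittaker model for a distinguished character of type $(n_1,\dots,n_d)$ is distinguished.
\item The converse holds in each of the following cases:
\begin{enumerate}
\item every block whose central character is trivial on $\R_{>0}$ is distinguished;
\item some $n_j$ is odd, for instance $n$ is odd;
\item $n=2$.
\end{enumerate}
\item For every $E/F$ and every even $n\ge4$, the converse fails for some $\Pi$.
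\end{enumerate}
\end{theorem}

The case $k=1$ falls under (a) and is the theorem of \cite{AM}. In general, relevant representations come in families with one imaginary parameter for each pair of blocks. Condition (a) holds when there is no parameter, and off the coordinate hyperplanes otherwise. Theorem \ref{exact} lists the distinguished members in all cases, including those where the converse fails. As an application we extend the local global principle \cite[Theorem 1.3]{AM} to the continuous spectrum (Corollary \ref{lg}).

The proof rests on a formula on $\GL_n$. For relevant $\Pi$, the leading term of the truncated $\GL_n(\A_F)$-period is an invariant linear form $J_\Pi$ (Proposition \ref{leading}). Put $\Pi^-=\boxplus_{d_i\ge2}\Sp(d_i-1,\sigma_i)$. For $\varphi\in\Pi$ let $D\varphi(g,h)$ be the Whittaker coefficient in $h$ of the constant term of $\varphi$ on $\GL_{n-n_1}\times\GL_{n_1}$, normalized as in \eqref{D}. As a function of $g$ it lies in $\Pi^-$. The remaining notation is fixed in Section \ref{notations}.

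\begin{theorem}\label{formula}
Let $\Pi$ be relevant, with $c$ orbits consisting of cuspidal blocks. Then $J_\Pi\ne0$, and for $K$-finite $\varphi\in\Pi$ and $\Phi\in\mathcal S(\A_F^n)$,
\begin{multline*}
\widehat\Phi(0)J_\Pi(\varphi)=\lim_{s\to1}(s-1)^c\int_{K_n}\int_{N_{n_1}(\A_F)\bs\GL_{n_1}(\A_F)}\\
J_{\Pi^-}\bigl(D(R(\kappa)\varphi)(\cdot,h)\bigr)\,\Phi((0,\ep h)\kappa)\,|\det h|^s\,dh\,d\kappa,
\end{multline*}
the integral being continued meromorphically from $\Re s\gg0$.
\end{theorem}

For $k=1$ this is a form of the formulas of Flicker \cite{F1} and Yamana \cite{Y}. For cuspidal blocks, Whittaker expressions for $J_\Pi$ were obtained by Beuzart-Plessis, Chaudouard and Zydor \cite{BPCZ} and, with pairs allowed, by Beuzart-Plessis and Chaudouard \cite{BPC}. The case of several blocks which are not all cuspidal appears to be new.

The argument has two steps. First, following Yamana, we regularize Flicker's integral. It vanishes on non-generic Eisenstein series, so its residues must cancel, and this lets us prove Theorem \ref{formula} one orbit at a time. A related use of residues, for Rankin--Selberg periods, is made by Boisseau \cite{Bo}. Second, as in \cite{AP1,AP2,AM}, we write the $\SL_n$-period as a sum of twisted $\GL_n$-periods. Theorem \ref{formula} gives the exact ratios between these on each member of the packet, and so decides when they cancel.

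\begin{remark}
Up to normalization, $J_\Pi$ is the intertwining period which occurs in Chaudouard's spectral expansion for $\GL_n(E)/\GL_n(F)$ \cite{Ch}. Section \ref{trunc} recasts results of \cite{JLR} and \cite[\S4]{Ch} in the form we need. We do not treat non-unitary Eisenstein series or derivatives of Eisenstein series in the spectral parameter.
\end{remark}

\section{Notations}\label{notations}

We put $G_n=\GL_n(\A_E)$ and $H_n=\GL_n(\A_F)$, and write $R$ for right translation. The mirabolic group $P_n$ is the stabilizer of $\ep=(0,\dots,0,1)$, and $Q_a$ is the standard parabolic subgroup of type $(a,n-a)$. For a standard parabolic $Q$, the function $r_Q\varphi=\delta_Q^{-1/2}\varphi_Q$ on its Levi subgroup is the normalized constant term of a form $\varphi$ on $G_n$. Note that $\delta_Q^{1/2}$ restricts to the modulus character of $Q(\A_F)$.

The standard maximal compact subgroup $K_n$ of $H_n$ has mass one, and so do adelic quotients of unipotent groups. We fix a Haar measure on $\A_F^\times$ and obtain one on each $H_n$ from the Iwasawa decomposition. We set $\widehat\Phi(0)=\int\Phi$.

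Let $|\cdot|$ be the idele norm of $F$. A function has \emph{exponent} $y$ if the central subgroup $\R_{>0}$ of $H_n$ acts on it by $|\det|^y$. On a Levi subgroup an exponent is a tuple. The twist $\pi[\lambda]=\pi\otimes|\det|_{\A_E}^{\lambda/2}$ adds $\lambda$ to the exponent. The quadratic character of $E/F$ is $\eta$. For a unitary Hecke character $\alpha$ of $F$ we put $\alpha_E=\alpha\circ N_{E/F}$. The twist $\pi\otimes\alpha^{-1}$ is taken with any unitary Hecke character of $E$ extending $\alpha$, and $\pi$ is $\alpha$-distinguished if this twist is distinguished.

Automorphic forms are smooth. In computations we take them, and Schwartz functions, to be $K$-finite, so that integrals over $K_n$ are finite sums. A complex parameter is \emph{general} if it avoids a suitable countable union of proper analytic subsets. General imaginary parameters exist.

\section{The global setting}

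\subsection{Square-integrable representations and Eisenstein series}\label{facts}

We use the following results, in which $\sigma,\sigma'$ are unitary cuspidal and $S$ is a large finite set of places.

The period integral of a square-integrable automorphic form converges absolutely, and $\Sp(d,\sigma)$ is distinguished if and only if $\sigma$ is \cite[Lemma 3.1, Theorem 1.2]{Y}. In particular $\Pi^-$ is relevant when $\Pi$ is.

At $s=1$ the function $L^S(s,\sigma\times\sigma')$ has a simple pole if $\sigma'\simeq\sigma^\vee$, and $L^S(s,\sigma,\As)$ has a simple pole if $\sigma$ is distinguished. In the other cases they are finite and non-zero at $s=1$. They are finite and non-zero for $\Re s>1$. If $\sigma\simeq\sigma^*$, then $\sigma$ is either distinguished or $\eta$-distinguished, and not both \cite{JS,Sh,F1,FZ}.

At a finite place, an irreducible distinguished representation $\pi$ satisfies $\pi\simeq\pi^*$ \cite{F2}.

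Let $\Ei(f,\lambda)$, $\lambda\in\C^k$, be the Eisenstein series induced from $\bigotimes\Pi_i[\lambda_i]$. It is meromorphic in $\lambda$, and holomorphic on $i\R^k$. By \cite{MW1,MW2,BL}, for general $\lambda$ the function $r_{Q_a}\Ei(f,\lambda)$ is a sum of \emph{terms} indexed by the integers $0\le a_i\le d_i$ with $\sum a_ir_i=a$. Each term is an Eisenstein series on $G_a\times G_{n-a}$, with section meromorphic in $\lambda$, induced from
\begin{equation}\label{ct}
\bigotimes_i\Sp(a_i,\sigma_i)[\lambda_i+a_i-d_i]\quad\text{and}\quad\bigotimes_i\Sp(d_i-a_i,\sigma_i)[\lambda_i+a_i].
\end{equation}
Other constant terms are obtained by iteration. The terms in which no block is cut have sections $M(w,\lambda)f$ and are holomorphic on $i\R^k$. For imaginary $\lambda$ they are the only terms with imaginary exponents.

The exponent of a factor of a term is the average of the exponents of its pieces, weighted by their sizes. For general $\lambda$, consecutive factors have different exponents. Indeed, if the weights agree, the constant parts differ by \eqref{ct}.

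Since the blocks are distinct, $f$ can be recovered from the constant term of $\Ei(f,0)$. Hence $\Pi$ is isomorphic to the unitarily induced representation, which is irreducible. Its blocks are determined by almost all its local components \cite{JS,MW1}. By the functional equation, the space $\Pi$ does not depend on their order.

\subsection{Degenerate Whittaker models}

Fix a non-trivial character $\psi_0$ of $\A_E/(E+\A_F)$. Let $\psi(u)=\psi_0(\sum u_{j,j+1})$, where the sum runs over the entries inside the diagonal blocks of sizes $n_d,\dots,n_1$, listed from the top. The automorphic characters of type $(n_1,\dots,n_d)$ are the $\psi_t(u)=\psi(tut^{-1})$ with $t$ diagonal in $\GL_n(E)$. The distinguished ones are obtained from $t\in\GL_n(F)$. We put $q=n-n_1$ and
\begin{align}
W_\varphi(g)&=\int_{N_n(E)\bs N_n(\A_E)}\varphi(ug)\psi^{-1}(u)\,du,\notag\\
D\varphi(g,h)&=|\det g|_{\A_E}^{1/2}\int_{N_{n_1}(E)\bs N_{n_1}(\A_E)}r_{Q_q}\varphi(\diag(g,uh))\psi^{-1}(u)\,du.\label{D}
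\end{align}
The $\psi_t$-coefficient of $\varphi$ is $g\mapsto W_\varphi(tg)$. If $q=0$, then $\Pi^-=\C$ and $J_{\Pi^-}$ is the identity. For results close to the next lemma see \cite{LX,Zh,GS}.

\begin{lemma}\label{der}
For $\lambda$ near $0$ we have $D\Ei(f,\lambda)(\cdot,h)=\Ei(f^-(\lambda,h),\lambda)$, where $f^-$ is holomorphic in $\lambda$ with values in a fixed finite dimensional space of sections for $\Pi^-$. The map $\varphi\mapsto D\varphi(\cdot,1)$ from $\Pi$ to $\Pi^-$ is onto on $K$-finite vectors, and $\varphi\mapsto W_\varphi$ is injective.
\end{lemma}

\begin{proof}
An Eisenstein series with a non-cuspidal block is not generic. So only the term with all $a_i=d_i-1$ in \eqref{ct} contributes to $D$, which gives the formula for general $\lambda$. The $K$-types of $f$ confine $f^-$ to a finite dimensional space. On this space $\Ei(\cdot,0)$ is injective, so evaluation at finitely many points provides a left inverse of $\Ei(\cdot,\lambda)$ which is holomorphic near $0$. This proves the first assertion.

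By irreducibility and induction it remains to show that $D\neq0$. Let $w$ be a finite place of $E$. The highest derivative of $\Pi_w$ has order $n_1$. Take $\varphi\ne0$ with $w$-component in the last non-zero step of the Bernstein--Zelevinsky filtration of $\Pi_w|_{P_n}$. In the Fourier expansion of $\varphi$ along $P_n$, the coefficient of order $j$ factors through the $j$-th derivative at $w$. For $j\ne n_1$ it therefore vanishes on $P_n(E_w)\GL_n(\A_E^w)$. If $D=0$, the coefficient of order $n_1$ vanishes too. Then $\varphi$ vanishes on the dense subset $\GL_n(E)\GL_n(\A_E^w)$ of $G_n$, a contradiction.
\end{proof}

\subsection{The members of an L-packet}\label{members}

For a place $w$ of $E$ let $X_w$ be the finite group of characters $\chi$ with $\Pi_w\otimes\chi\simeq\Pi_w$. Then $\fX=\prod_wX_w$ is a compact group of characters of $\A_E^\times$, not necessarily automorphic. Its dual $\fA$ is a discrete quotient of $\A_E^\times$. Let $\fA(E)$, $\fA(F)$ and $\fA(\A_F)$ be the images of $E^\times$, $F^\times$ and $\A_F^\times$ in $\fA$. Put
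\[X=\{\chi\in\fX:\chi|_{E^\times}=1\},\qquad Y=\{\chi|_{\A_F^\times}:\chi\in\fX,\ \chi|_{F^\times}=1\}.\]
These groups are finite, as they consist of Hecke characters of order dividing $n$ which are unramified outside a fixed finite set. Let $X_F\subset Y$ be the image of $X$. The annihilator of $X$ is $\fA(E)$, and $Y$ is the dual of $\fA(\A_F)/\fA(F)$. Hence
\begin{equation}\label{dual}
\bigl(\fA(\A_F)\cap\fA(E)\bigr)/\fA(F)\ \text{ is the dual of }\ Y/X_F.
\end{equation}

Each $\Pi_w$ has a unique $\psi_w$-Whittaker functional up to scalars (\cite{Ze,AGS}; see \cite[\S\S3--4]{AM}). So multiplication by $\chi\circ\det$, for $\chi\in\fX$, preserves the space of the $W_\varphi$. Locally these operators span the commutant of $\SL_n(E_w)$. Therefore
\[\Pi=\bigoplus_{a\in\fA}V_a,\qquad V_a=\{\varphi: W_\varphi(g)=0\text{ unless }\det g\text{ has image }a\},\]
and the $V_a$ are pairwise inequivalent irreducible $\SL_n(\A_E)$-modules. They satisfy $R(g)V_a=V_{a\det g^{-1}}$. Let $\pi_a$ be the space of restrictions to $\SL_n(\A_E)$ of the forms in $V_a$.

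\begin{lemma}\label{packet}
The members of $\La(\Pi)$ are the $\pi_a$ with $a\in\fA(E)$. The member $\pi_a$ has a degenerate Whittaker model for a distinguished character of type $(n_1,\dots,n_d)$ if and only if $a\in\fA(F)$.
\end{lemma}

\begin{proof}
The $\psi_t$-coefficient is non-zero on $\pi_a$ exactly when $\det t$ has image $a$. This gives the second assertion, and shows that $\pi_a\ne0$ for $a\in\fA(E)$. If $\chi\in X$ and $\varphi\in V_a$, then $(\chi\circ\det)\varphi$ lies in $\Pi$, and it equals $\chi(a)\varphi$ by Lemma \ref{der}. So $\pi_a\ne0$ forces $\chi(a)=1$.
\end{proof}

\section{Truncated periods}\label{trunc}

\subsection{Mixed truncation}

Let $T\in\R^n$ be sufficiently regular and dominant, and use the coordinates $t_a=T_1+\dots+T_a$. Let $u=\varphi\otimes\varphi'$, with $\varphi$ an automorphic form on $G_n$ and $\varphi'$ one on $H_n$. When $\varphi'=1$ we write $\varphi$ for $u$. In Arthur's notation, put
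\[\Lambda^Tu(h)=\sum_Q(-1)^{\dim\mathfrak a_Q-1}\sum_{\gamma\in Q(F)\bs\GL_n(F)}(\varphi_Q\varphi'_Q)(\gamma h)\,\widehat\tau_Q(H(\gamma h)-T).\]
Let $I^T(u)$ be the integral of $\Lambda^Tu$ over the slice $\log|\det h|=t_n$ of $\GL_n(F)\bs H_n$, for the measure $dh/dt_n$. Call $u$ \emph{regular} if, for $0<a<n$, every exponent $(y_1,y_2)$ of $r_{Q_a}\varphi\cdot\varphi'_{Q_a}$ and of its analogues for translates of $u$ has $y_1\ne y_2$. We need the following standard properties (\cite[\S\S6--8]{JLR} and \cite{LR} for $\varphi'=1$, and \cite[\S\S3--4]{Zy} in general).

\begin{enumerate}
\item[(T1)] $I^T(u)$ is an exponential polynomial in $T$. It is continuous on forms of given uniform moderate growth, hence holomorphic in holomorphic families.
\item[(T2)] Let $0<a<n$ and $T=(T',T'')\in\R^a\times\R^{n-a}$. Differentiating the formula for the change of truncation parameter gives
\[\frac{\partial}{\partial t_a}I^T(u)=\int_{K_n}(I^{T'}\otimes I^{T''})\bigl(r_{Q_a}(R(\kappa)\varphi)\otimes(R(\kappa)\varphi')_{Q_a}\bigr)\,d\kappa.\]
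\item[(T3)] If $\varphi\varphi'$ is integrable on the slice $t_n=0$, then $I^T(u)$ tends to its integral as $T\to\infty$ along regular rays in $t_n=0$.
\item[(T4)] Let $u$ be regular of exponent $y$. The part of $I^T(u)$ with exponent $(y,\dots,y)$ is $e^{yt_n}\Pe(u)$ for a constant $\Pe(u)$, the regularized period, and $\Pe(R(h)u)=|\det h|^y\Pe(u)$ for $h\in H_n$.
\end{enumerate}

By (T3), $\Pe$ is the period integral whenever the latter converges absolutely. Note that $\partial/\partial t_a$ multiplies $e^{\langle\mu,T\rangle}$ by $\mu_a-\mu_{a+1}$. So by (T2) and induction, the exponents of $I^T(u)$ are exponents of constant terms of $u$. We write $p^T(u)$ for the polynomial part of $I^T(u)$.

\begin{lemma}\label{cluster}
Let $u_z$ be a holomorphic family near $z=0$. Suppose that, for general $z$, the exponential polynomial $I^T(u_z)$ has bounded degree and exponents among finitely many affine functions $\mu(z)$. Let $I_0^T(u_z)$ be the sum of its parts with $\mu(0)=0$. Then $I_0^T(u_z)$ is holomorphic near $0$, with value $p^T(u_0)$ at $0$.
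\end{lemma}

\begin{proof}
Let $\tau$ be translation of $T$ by a dominant vector $T_0$ in general position. For large $N$ the operator $\prod_\mu(\tau-e^{\langle\mu(z),T_0\rangle})^N$ kills $I^T(u_z)$. Write it as $A_z(\tau)B_z(\tau)$, where $A_z$ collects the factors with $\mu(0)=0$. These polynomials are coprime near $0$, so $a_zA_z+b_zB_z=1$ with polynomials $a_z,b_z$ holomorphic in $z$. Then $I_0^T(u_z)=(b_zB_z)(\tau)I^T(u_z)$, and at $z=0$ this operator extracts the polynomial part.
\end{proof}

Isolating a single exponent in the same way shows that $\Pe(u_z)$ is meromorphic in $z$ if $u_z$ is regular for general $z$.

\subsection{The leading term}

For a set $B$ of blocks, let $x_B(\lambda)$ be the average of the $\lambda_i$, $i\in B$, with weights $d_ir_i$.

\begin{lemma}\label{vanish}
Let $\Pi$ have exponent $0$. If $\Pe(\Ei(f,\lambda))$ is not identically zero, then $\Pi$ is relevant with one orbit.
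\end{lemma}

\begin{proof}
This is clear if $k=1$. Let $k\ge2$ and $x=x_{\{1,\dots,k\}}$. For general imaginary $\lambda$, (T4) shows that $\boxplus\,\Pi_i[\lambda_i-x]$ is locally distinguished, hence conjugate self-dual. Thus $\Pi_1^*[x-\lambda_1]\simeq\Pi_j[\lambda_j-x]$ for some $j$. As $\lambda$ is general, comparing exponents gives the identity of linear forms $2x=\lambda_1+\lambda_j$. Hence $k=j=2$ and $\Pi_2\simeq\Pi_1^*$.
\end{proof}

\begin{proposition}\label{leading}
Let $\Pi$ have exponent $0$. If $\Pi$ is not relevant, then $p^T=0$ on $\Pi$. If $\Pi$ is relevant, let $\fp$ be the partition of $n$ given by the sizes of its $m$ orbits. Then
\[p^T(\varphi)=v_\fp(T)J_\Pi(\varphi)+(\text{terms of degree}<m-1),\]
where $J_\Pi$ is a continuous $H_n$-invariant linear form and $v_\fp$ is homogeneous of degree $m-1$. The polynomials $v_\fp$ depend only on $\fp$ and are linearly independent on $t_n=0$.

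If $\Pi=\Pi'\boxplus\Pi''$ with $\Pi',\Pi''$ relevant, and $\varphi$ is the Eisenstein series of a section $\mathbf f$ with values in $\Pi'\otimes\Pi''$, then
\begin{equation}\label{closed}
J_\Pi(\varphi)=\int_{K_n}(J_{\Pi'}\otimes J_{\Pi''})(\mathbf f(\kappa))\,d\kappa.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda$ be general. Iterating (T2) gives
\[I^T(\Ei(f,\lambda))=\sum_{Q,y}\frac{e^{\langle y,T\rangle}}{\prod_j(y_j-y_{j+1})}\int_{K_n}(\Pe\otimes\dots\otimes\Pe)\bigl(r_Q(R(\kappa)\Ei(f,\lambda))_y\bigr)\,d\kappa,\]
where $y$ runs over the exponents along $Q$ and the subscript selects the corresponding part. If $y$ vanishes at $\lambda=0$, no block is cut. By Lemma \ref{vanish} the summand is then zero unless each factor consists of one distinguished block or one pair $\Pi_i,\Pi_i^*$. With Lemma \ref{cluster} this proves the first assertion. For relevant $\Pi$ we get
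\begin{equation}\label{family}
I_0^T(\Ei(f,\lambda))=\sum_w\frac{e^{\langle\mu_w(\lambda),T\rangle}}{\vartheta_w(\lambda)}J_w(f,\lambda),\qquad\vartheta_w=\prod_{j<m}(x_{B_j}-x_{B_{j+1}}).
\end{equation}
Here $w=(B_1,\dots,B_m)$ runs over the orderings of the orbits, $\mu_w=(x_{B_1},\dots,x_{B_m})$, and $J_w$ is the above integral over $K_n$.

If $m=1$, this shows that $\Pe(\Ei(f,\lambda))$ is holomorphic at $0$. Its value there is $J_\Pi$, which is invariant by (T4) and continuity. For any $m$ it follows that the $J_w$ are holomorphic and invariant at $0$.

The sum \eqref{family} has no pole on $x_B=x_{B'}$. At a general point of this hyperplane, two polar summands have the same exponential only if they differ by the exchange of the adjacent orbits $B,B'$. Their forms $J_w$ therefore agree on the hyperplane. Hence $J_\Pi(\Ei(f,0)):=J_w(f,0)$ is independent of $w$, and \eqref{closed} holds by induction in stages.

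Attach distinct numbers to the parts of $\fp$, and choose $\lambda_0$ such that the $x_B(\lambda_0)$ are these numbers. Letting $\lambda\to0$ along $\C\lambda_0$ gives the asserted expansion with
\[v_\fp(T)=\sum_w\frac{\langle\mu_w(\lambda_0),T\rangle^{m-1}}{(m-1)!\,\vartheta_w(\lambda_0)}.\]
For $a_1<\dots<a_{m-1}<n$, the coefficient of $t_{a_1}\cdots t_{a_{m-1}}$ in $v_\fp$ is the number of orderings with partial sums $a_1,\dots,a_{m-1}$. This proves the linear independence.
\end{proof}

\section{A formula for the leading period}

\subsection{The regularized Flicker integral}

In this subsection $\varphi$ is an Eisenstein series induced from arbitrary twists of square-integrable representations, at a point of holomorphy. Let $\omega$ be its central character and $W^0_\varphi$ its non-degenerate Whittaker function with respect to $\psi_0$. For $\Re s\gg0$ put
\begin{align*}
Z(s,\varphi,\Phi)&=\int_{N_n(\A_F)\bs H_n}W^0_\varphi(h)\Phi(\ep h)|\det h|^s\,dh,\\
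\Ei_\Phi(h,s)&=|\det h|^s\int_{F^\times\bs\A_F^\times}\sum_{\xi\in F^n\setminus0}\Phi(z\xi h)\,\omega(z)|z|^{ns}\,d_nz.
\end{align*}
The measure $d_nz$ gives mass one to the norm one classes and induces $d\log|z|^n$ on the quotient. Put $u_s=\varphi\otimes\Ei_\Phi(\cdot,s)$, which is invariant under the center.

By Poisson summation, $\Ei_\Phi$ is meromorphic. It has no pole at $s=1$ unless $\omega|_{\A_F^\times}$ is $1$ or $|\cdot|^{-n}$. In these cases the pole is at most simple, with residue $\widehat\Phi(0)$ and $-\Phi(0)|\det h|$ respectively.

Let $n=a+b$, and define
\[\Phi'_\kappa(\xi)=\int_{\A_F^b}\Phi((\xi,\xi')\kappa)\,d\xi',\qquad\Phi''_\kappa(\xi)=\Phi((0,\xi)\kappa).\]
The constant term of $\sum_{\xi\neq0}\Phi(\xi h)$ along $Q_a$, at $\diag(h_1,h_2)\kappa$, is
\begin{equation}\label{theta}
|\det h_2|^{-1}\sum_{\xi\in F^a\setminus0}\Phi'_\kappa(\xi h_1)+\sum_{\xi\in F^b\setminus0}\Phi''_\kappa(\xi h_2).
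\end{equation}
So an exponent $(y_1,y_2)$ of $r_{Q_a}\varphi$ yields two exponents of $u_s$:
\begin{equation}\label{exps}
\mu'=(s-1+y_2)\,(-b/a,\,1),\qquad\mu''=(s+y_1)\,(1,\,-a/b).
\end{equation}
In particular $u_s$ is regular for all but finitely many $s$. The idea of regularizing Flicker's integral in this way is Yamana's \cite{Y}. We include a proof of the identity we need.

\begin{proposition}\label{regzeta}
The function $\Pe(u_s)$ is the meromorphic continuation of $Z(s,\varphi,\Phi)$.
\end{proposition}

\begin{proof}
Take $s$ general with large real part, and fix a finite place $v$ which splits as $w,w'$. Pull the difference of the two sides back to the induced representation, and fix the data outside $v$. By (T4) we get a $(\GL_n(F_v),|\det|^{-s})$-equivariant form on $\pi_w\otimes\pi_{w'}\otimes\mathcal S(F_v^n)$, where $\pi_w,\pi_{w'}$ have finite length.

We argue as in \cite[Proposition 2.10]{JPSS}. By central characters, this form is determined by its restriction to $\mathcal S(F_v^n\setminus0)$. By Frobenius reciprocity the restriction amounts to a $P_n(F_v)$-equivariant form on $\pi_w\otimes\pi_{w'}$. By the central characters of the derivatives, that form is zero if it vanishes on $\pi_w^0\otimes\pi_{w'}$, where $\pi_w^0$ is the non-degenerate step of the Bernstein--Zelevinsky filtration.

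We may thus assume that the $w$-component of $\varphi$ is in $\pi_w^0$, and that $\Phi_v$ is the characteristic function of $\ep K'$ for a small compact open subgroup $K'$ fixing $\varphi$. On the support of $\Phi(\ep h)$ we can write $h=pz\kappa$ with $p\in P_n(\A_F)$, $z$ central, $\kappa\in K_n$ and $\kappa_v\in K'$. All proper constant terms of $R(\kappa)\varphi$ vanish on $P_n(\A_E)$.

Let $p$ lie in a Siegel set of $P_n(\A_F)$, with diagonal part $(\ell_1,\dots,\ell_{n-1},1)$, where $\ell_1\gg\dots\gg\ell_{n-1}>0$. If $\ell_1\geq1$, then all the roots in the radical of some $Q_a$ are $\gg\ell_1^{1/n}$ on this element. Integration by parts on that abelian radical gives
\[|\varphi(p\kappa)|\ll_N\max(1,\ell_1)^{-N}(1+|\det p|^{-r})\]
for all $N$, with $r$ independent of $N$. Hence $\int_{P_n(F)\bs H_n}\varphi(h)\Phi(\ep h)|\det h|^sdh$ converges absolutely. It equals $\Pe(u_s)$ by (T3). It also equals $Z(s,\varphi,\Phi)$ by Flicker's unfolding \cite{F1}, which only uses the vanishing of the constant terms on $P_n(\A_E)$.
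\end{proof}

Suppose now that the constant terms of $\varphi$ and of its $K_n$-translates are sums of products $\varphi_1\otimes\varphi_2$ of Eisenstein series, as in \eqref{ct}. We allow $a=0$ and $a=n$, with the conventions $\Pe(1)=1$ and $Z(s,1,\Phi)=\Phi$ in rank zero. Call a term of exponent $(y_1,y_2)$ \emph{right singular} if $a<n$ and $y_2=0$, and \emph{left singular} if $a>0$ and $y_1=-1$.

\begin{lemma}\label{pole}
Suppose that in each right singular term $\varphi_2$ is regular and $\varphi_1$ has no singular term. Suppose the same for left singular terms, with $\varphi_1$ and $\varphi_2$ exchanged. Then $Z(s,\varphi,\Phi)$ has at most a simple pole at $s=1$, with residue
\[\int_{K_n}\Bigl(\sum_{\rm right}Z(1,\varphi_1,\Phi'_\kappa)\Pe(\varphi_2)-\sum_{\rm left}\Pe(\varphi_1)Z(1,\varphi_2,\Phi''_\kappa)\Bigr)d\kappa.\]
The sums are over the singular terms of $R(\kappa)\varphi$.
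\end{lemma}

\begin{proof}
We apply Lemma \ref{cluster} at $s=1$, after removing the pole of $\Ei_\Phi$ if there is one. By \eqref{exps}, only singular terms contribute to the derivatives (T2) of $I_0^T(u_s)$. If there are no singular terms, $I_0^T(u_s)$ is thus constant in $T$, equal to $Z(s,\varphi,\Phi)$, and holomorphic at $1$.

Consider a right singular term with $0<a<n$. It contributes nothing unless $\A_F^\times$ acts trivially on $\varphi_2$. Put $s'=s+b(s-1)/a$. By \eqref{theta}, the relation $d_nz=(n/a)d_az$ and the case just treated, its contribution to $\partial I_0^T(u_s)/\partial t_a$ is
\[\frac na\,e^{\langle\mu',T\rangle}A(s),\qquad A(s)=\int_{K_n}Z(s',\varphi_1,\Phi'_\kappa)\Pe(\varphi_2)\,d\kappa.\]
Likewise a left singular term contributes $\frac nb e^{\langle\mu'',T\rangle}B(s)$, where $B(s)$ is the integral of $\Pe(\varphi_1)Z(s'',\varphi_2,\Phi''_\kappa)$ and $s''=s+a(s-1)/b$. Integrating in $T$ gives
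\[I_0^T(u_s)=Z(s,\varphi,\Phi)-\sum_{\rm right}\frac{e^{\langle\mu',T\rangle}A(s)}{s-1}+\sum_{\rm left}\frac{e^{\langle\mu'',T\rangle}B(s)}{s-1},\]
with sums over $0<a<n$. The pole of the left side comes from $\Ei_\Phi$, and its residue supplies the terms $a=0$ and $a=n$.
\end{proof}

\subsection{Proof of the formula}

Let $\Pi$ be relevant and $\varphi_\lambda=\Ei(f,\lambda)$. For $\Psi\in\mathcal S(\A_F^{n_1})$ put
\[\Ze(s,\varphi_\lambda,\Psi)=\int_{N_{n_1}(\A_F)\bs H_{n_1}}D\varphi_\lambda(\cdot,h)\Psi(\ep h)|\det h|^s\,dh.\]
For $\Re s\gg0$ this is holomorphic in $\lambda$ near $0$. By Lemma \ref{der} we may regard it as taking values in a fixed finite dimensional space of sections for $\Pi^-$.

\begin{lemma}\label{holo}
The function $\prod_B(s-1+x_B(\lambda))\cdot\Ze(s,\varphi_\lambda,\Psi)$, where $B$ runs over the cuspidal orbits, is holomorphic near $(s,\lambda)=(1,0)$.
\end{lemma}

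\begin{proof}
The value of $\Ze$ at a point of $G_q$ is $Z(s,\phi_\lambda,\Psi)$, for a meromorphic family $\phi_\lambda$ of Eisenstein series induced from $\bigotimes\sigma_i[\lambda_i+d_i-1]$. By Proposition \ref{regzeta} it is meromorphic in $(s,\lambda)$. It has no polar divisor independent of $s$, because it is holomorphic for $\Re s\gg0$. So it suffices to find the poles $s_0$ near $1$ for general $\lambda$ near $0$.

Apply Lemma \ref{pole} to $\phi_\lambda[s_0-1]$. All exponents have real part greater than $-1$, so no term is left singular. Different sets $B$ of indices give different exponents, so at most one of them is the second factor of a right singular term. The hypotheses of the lemma follow. The exponent of such a $B$ vanishes at $(1,0)$, which forces $d_i=1$ on $B$. By Lemma \ref{vanish} the residue is zero unless $B$ is an orbit, and then $s_0=1-x_B(\lambda)$.
\end{proof}

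We denote the value at $(1,0)$ by $\Ze^*(\varphi_0,\Psi)$. It equals $\lim_{s\to1}(s-1)^c\Ze(s,\varphi_0,\Psi)$.

The next lemma is the inductive step. Let $\Theta$ be either a distinguished $\Sp(e,\sigma)$, or the space of Eisenstein series induced from $\Sp(e,\sigma)[z]\otimes\Sp(e,\sigma^*)[-z]$. Define $\Theta^-$ and $\tau$ by replacing $e$ with $e-1$ and $1$. Let $\rho$ be a space of Eisenstein series induced from cuspidal data $\bigotimes\rho_i[z_i]$, possibly in rank zero. We take $z$ and the $z_i$ jointly general.

\begin{lemma}\label{step}
Let $\phi$ be the Eisenstein series of a section $\mathbf f$ with values in $\rho\otimes\Theta$. Then
\[\int_{K_n}\bigl(Z(1,\cdot,\Phi'_\kappa)\otimes\Pe\bigr)(\mathbf f(\kappa))\,d\kappa=
\begin{cases}\Res_{s=1}Z(s,\phi,\Phi)&\text{if }e=1,\\[2pt]
\int_{K_n}\bigl(\Pe\otimes Z(1,\cdot,\Phi''_\kappa)\bigr)(\phi^\natural_\kappa)\,d\kappa&\text{if }e\ge2,\end{cases}\]
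where $\phi_\kappa^\natural$ is the term of the constant term of $R(\kappa)\phi$ with first factor in $\Theta^-[-1]$.
\end{lemma}

\begin{proof}
A factor whose exponent is $0$ or $-1$ cannot involve any $\rho_i$, because the $z_i$ are general. If $\Theta$ has two blocks, the factor contains pieces of equal size from both, because $z$ is general. By \eqref{ct}, the only right singular term is therefore $\mathbf f(\kappa)$. There is no left singular term if $e=1$, and $\phi^\natural_\kappa$ is the only one if $e\ge2$.

The forms in $\Theta$ and $\Theta^-$ are regular, and those in $\rho$ have no singular terms. For $e\ge2$, the second factor of $\phi_\kappa^\natural$ is induced from $\rho\otimes\tau[e-1]$. Its only exponent independent of the parameters is $e-1>0$, so it has no singular terms either. Now apply Lemma \ref{pole}. If $e\ge2$, then $\phi$ is not generic, so $Z(s,\phi,\Phi)=0$.
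\end{proof}

\begin{proof}[Proof of the identity in Theorem \ref{formula}]
With $\Phi_\kappa(\xi)=\Phi((0,\xi)\kappa)$ for $\xi\in\A_F^{n_1}$, we must show that
\begin{equation}\label{goal}
\widehat\Phi(0)J_\Pi(\varphi_0)=\int_{K_n}J_{\Pi^-}\bigl(\Ze^*(R(\kappa)\varphi_0,\Phi_\kappa)\bigr)\,d\kappa.
\end{equation}
We use induction on the number of orbits, the case $n=0$ being trivial. Write $\Pi=\Pi'\boxplus\Theta$, where $\Theta$ is an orbit whose blocks have $d_i=e$. Let $n',n_1',q'$ be the integers attached to $\Pi'$. Then $\varphi_\lambda$ is the Eisenstein series of a section $\mathbf f_\lambda$ for $Q_{n'}$ which is holomorphic near $0$. Take $\lambda$ general in the hyperplane $x_\Theta=0$. It differs from a general point of $\C^k$ by a twist of the whole representation, so \eqref{ct} applies.

Consider the term of $r_{Q_{q'}}(R(\kappa)\varphi_\lambda)$ with $a_i=d_i-1$ on $\Pi'$ and $a_i=0$ on $\Theta$. As a function on $G_{n-q'}$ it is an Eisenstein series as in Lemma \ref{step}, with $\rho$ induced from the $\sigma_i[\lambda_i+d_i-1]$ for $i$ in $\Pi'$. Its section is the corresponding term of the constant term of $\mathbf f_\lambda$. Apply that lemma to it, with the Schwartz function $\xi\mapsto\Phi((0,\xi)\kappa)$ on $\A_F^{n-q'}$, and integrate over $\kappa$. Only one term of a constant term contributes to $D$, so we obtain the following identity of forms on $G_{q'}$:
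\begin{equation}\label{ind}
\int_{K_n}\bigl(\Ze(1,\cdot,\Psi_\kappa)\otimes\Pe\bigr)(\mathbf f_\lambda(\kappa))\,d\kappa=
\begin{cases}\int_{K_n}\Res_{s=1}\Ze(s,R(\kappa)\varphi_\lambda,\Phi_\kappa)\,d\kappa&\text{if }e=1,\\[2pt]
\int_{K_n}(1\otimes\Pe)(\mathbf f^-_{\lambda,\kappa}(1))\,d\kappa&\text{if }e\ge2.\end{cases}
\end{equation}
Here $\Psi_\kappa(\xi)=\int_{\A_F^{n-n'}}\Phi((0,\xi,\xi')\kappa)\,d\xi'$ for $\xi\in\A_F^{n_1'}$, and $\mathbf f^-_{\lambda,\kappa}$ is the section for $\Pi'^-\otimes\Theta^-$ whose Eisenstein series at $\lambda$ is $\Ze(1,R(\kappa)\varphi_\lambda,\Phi_\kappa)$.

Multiply \eqref{ind} by the product of the $x_B(\lambda)$ over the cuspidal orbits of $\Pi'$. By Lemma \ref{holo}, for $\Pi'$ and for $\Pi$, we may then let $\lambda\to0$. This replaces $\Ze(1,\cdot)$ and $\Res\Ze$ by $\Ze^*$, and $\Pe$ by $J_\Theta$ or $J_{\Theta^-}$. Finally apply $J_{\Pi'^-}$.

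On the left, insert an average over $K_{n'}$ and use the induction hypothesis with the function $\Phi'_\kappa$ on $\A_F^{n'}$, whose integral is $\widehat\Phi(0)$. By \eqref{closed} the result is
\[\widehat\Phi(0)\int_{K_n}(J_{\Pi'}\otimes J_\Theta)(\mathbf f_0(\kappa))\,d\kappa=\widehat\Phi(0)J_\Pi(\varphi_0).\]
If $e=1$, then $\Pi^-=\Pi'^-$ and the right side is that of \eqref{goal}. If $e\ge2$, insert an average over $K_q$, which does not change $\Phi_\kappa$. Then \eqref{closed} for $\Pi^-=\Pi'^-\boxplus\Theta^-$ gives the right side of \eqref{goal}.
\end{proof}

\begin{proof}[Proof that $J_\Pi\neq0$]
In \eqref{closed} the section can be taken unramified outside a large set $S$, and prescribed freely on the closed $\GL_n(F_S)$-orbit in the flag variety. So it suffices to treat one orbit. A distinguished block needs no argument. Let $\Pi=\Sp(e,\sigma)\boxplus\Sp(e,\sigma^*)$, $\tau=\sigma\boxplus\sigma^*$ and $N=n_1$. We adapt the non-vanishing argument of Jacquet and Shalika.

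By induction on $e$ and Lemma \ref{der}, the continuous form $\ell(\varphi)=J_{\Pi^-}(D\varphi(\cdot,1))$ is non-zero. Take $S$ so large that it is non-zero on the vectors unramified outside $S$, and consider only these. The function $h\mapsto J_{\Pi^-}(D\varphi(\cdot,h))$ lies in the Whittaker model of $\tau[e-1]$, by the continuity argument of Lemma \ref{der} applied to the second variable.

For $0\le i\le N$ let $R_i=\GL_qN_{q+i}\subset\GL_{q+i}$. For $i<N$ put
\[\ell_i(\varphi)=\int_{R_i(F_S)\bs\GL_{q+i}(F_S)}\ell(R(h)\varphi)\,|\det h|^{i+1-N}\,dh,\]
so that $\ell_0=\ell$. By the Iwasawa decomposition, $\ell_i(\varphi)$ is an average over a compact group of integrals
\[\int_{N_i(F_S)\bs\GL_i(F_S)}W(\diag(h,I_{N-i}))\,|\det h|^{e-N+i}\,dh\]
with $W$ in the Whittaker model of $\tau_S$. As $\tau_S$ is unitary generic and $e\ge1$, the usual estimates for Whittaker functions (see \cite{JS,F1}) show that these converge absolutely and that $\ell_i$ is continuous.

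By \eqref{goal} and Flicker's unramified computation, for $\Phi$ standard outside $S$,
\[\widehat\Phi(0)J_\Pi(\varphi)=C\int_{P_n(F_S)\bs\GL_n(F_S)}\ell_{N-1}(R(h)\varphi)\,\Phi_S(\ep h)\,|\det h|\,dh.\]
Here $C$ is a non-zero multiple of $\Res_{s=1}L^S(s,\tau,\As)$ if $e=1$, and of $L^S(e,\tau,\As)$ if $e\ge2$. So $C\neq0$ by \S\ref{facts}. If $J_\Pi=0$, varying $\Phi_S$ gives $\ell_{N-1}=0$.

Let $1\le i<N$, and let $u(\xi)$ be the unipotent matrix with entries $\xi\in E_S^{q+i}$ above the diagonal in column $q+i+1$. Then
\[\ell_i(R(u(\xi))\varphi)=\int_{P_{q+i}(F_S)\bs\GL_{q+i}(F_S)}\ell_{i-1}(R(h)\varphi)\,\psi_0(\ep h\xi)\,|\det h|^{i+1-N}\,dh.\]
This is the Fourier transform of an integrable function of $\ep h\in F_S^{q+i}$ which is continuous near $\ep$. So $\ell_i=0$ implies $\ell_{i-1}=0$, and we reach the contradiction $\ell=0$.
\end{proof}

\begin{corollary}\label{key}
Let $\Pi$ and $\Pi'$ be relevant and of the same type. Suppose that for every $e$ they have the same number of orbits with $d_i=e$. If $\varphi\in\Pi$ and $\varphi'\in\Pi'$ are $K$-finite and $W_\varphi=W_{\varphi'}$ on $H_n$, then $J_\Pi(\varphi)=J_{\Pi'}(\varphi')$.
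\end{corollary}

\begin{proof}
For $\kappa\in K_n$ and $h\in H_{n_1}$, the forms $D(R(\kappa)\varphi)(\cdot,h)\in\Pi^-$ and $D(R(\kappa)\varphi')(\cdot,h)\in\Pi'^-$ satisfy the same hypotheses. By induction on $n$, the two integrals in Theorem \ref{formula} agree for $\Re s\gg0$. The integers $c$ agree as well.
\end{proof}

\section{Distinction inside global L-packets}

\subsection{The list of distinguished members}

Let $\mathcal D$ be the finite set of unitary Hecke characters $\alpha$ of $F$ such that $\Pi\otimes\alpha^{-1}$ is relevant. For $\alpha\in\mathcal D$ let $\fp(\alpha)$ be the partition of $n$ given by the orbits of this twist, and $m(\alpha)$ its number of parts. Let $\mathcal D_{\max}$ be the subset of $\mathcal D$ on which $m(\alpha)$ is maximal.

Whenever $\Pi\otimes\alpha^{-1}$ is conjugate self-dual, its blocks with $d_i=e$ consist of $o_e^+(\alpha)$ distinguished ones, $o_e^-(\alpha)$ $\eta$-distinguished ones, and $l_e(\alpha)$ pairs. We drop the index $e$ for the sums over all $e$. Such an $\alpha$ is in $\mathcal D$ if and only if $o^-(\alpha)=0$.

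\begin{lemma}\label{count}
Let $\alpha\in\mathcal D$ and $\beta\in Y$. Then $\beta_E\in X$, the twist $\Pi\otimes(\alpha\beta)^{-1}$ is conjugate self-dual, and the numbers $o_e^\pm+l_e$ are the same for $\alpha$ and $\alpha\beta$.
\end{lemma}

\begin{proof}
Let $\chi\in\fX$ extend $\beta$. As $\Pi^*$ is a twist of $\Pi$, the group $\fX$ is stable under $\theta$. So $\beta_E=\chi\chi^\theta$ lies in $X$, which gives the first two assertions.

Let $\tau_e=\boxplus_{d_i=e}\sigma_i$. Then $\Pi_w$ is the product over $e$ of the $\Sp(e,\tau_{e,w})$. By the uniqueness in Tadi\'c's classification of the unitary dual \cite{T1,T2}, twisting by $\chi_w$ fixes each $\tau_{e,w}$. Hence $L^S(s,\tau_e\otimes\gamma^{-1},\As)$ does not change when $\gamma$ is multiplied by $\beta$. This function is the product of the Asai functions of the blocks and the Rankin--Selberg functions of pairs of blocks. By \S\ref{facts} its pole at $s=1$ has order $o_e^+(\alpha)+l_e(\alpha)$ for $\gamma=\alpha$, and $o_e^-(\alpha)+l_e(\alpha)$ for $\gamma=\alpha\eta$. The same holds for $\alpha\beta$.
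\end{proof}

For $\alpha\in\mathcal D_{\max}$ put
\[Y_\alpha=\{\beta\in Y:\alpha\beta\in\mathcal D\text{ and }\fp(\alpha\beta)=\fp(\alpha)\}.\]
This set contains $1$ and is a union of cosets of $X_F$.

\begin{theorem}\label{exact}
The packet $\La(\Pi)$ is distinguished if and only if $\mathcal D\ne\emptyset$. In that case a member $\pi_a$ is distinguished if and only if
\[a\in\fA(\A_F)\quad\text{and}\quad\sum_{\beta\in Y_\alpha}\beta(a)\ne0\ \text{ for some }\alpha\in\mathcal D_{\max}.\]
This holds for all $a\in\fA(F)$. It holds for no other member if and only if $Y_\alpha=Y$ for all $\alpha\in\mathcal D_{\max}$.
\end{theorem}

\begin{proof}
Take $t_n=0$. As in \cite[Proposition 3.2]{AP1}, Fourier inversion on the norm one idele classes gives, up to a positive constant,
\[p^T_{\SL}(\varphi)=\sum_\alpha p^T(\varphi\otimes\alpha^{-1}).\]
Here $\alpha$ runs over the Hecke characters for which $\Pi\otimes\alpha^{-1}$ has exponent $0$. The central character and the level of $\varphi$ leave only finitely many non-zero truncated integrals. By Proposition \ref{leading} only $\alpha\in\mathcal D$ contribute.

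Suppose that $\mathcal D\ne\emptyset$, and let $m$ be the maximum of the $m(\alpha)$. Then $p^T_{\SL}$ has degree at most $m-1$, and its part of degree $m-1$ is
\begin{equation}\label{top}
\sum_{\alpha\in\mathcal D_{\max}}v_{\fp(\alpha)}(T)J_\alpha(\varphi),\qquad J_\alpha(\varphi)=J_{\Pi\otimes\alpha^{-1}}(\varphi\otimes\alpha^{-1}).
\end{equation}

If $a\notin\fA(\A_F)$, then $W_\varphi$ vanishes on $H_n$ for $\varphi\in V_a$, so $J_\alpha=0$ on $V_a$ by Corollary \ref{key}. The group $H_n$ permutes the other $V_a$ transitively. Since $J_\alpha$ is non-zero and $\alpha\circ\det$-equivariant, it is non-zero on each of them.

Fix $a\in\fA(\A_F)$. For $\beta\in Y$ and $\varphi\in V_a$ we have $(\beta\circ\det)W_\varphi=\beta(a)W_\varphi$ on $H_n$. If $\alpha$ and $\alpha\beta$ are in $\mathcal D$, Lemma \ref{count} and Corollary \ref{key} therefore give
\[J_{\alpha\beta}=\beta(a)^{-1}J_\alpha\quad\text{on }V_a.\]
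On the other hand, $V_a$ is stable under the group of $h\in H_n$ whose determinant has trivial image in $\fA$. Characters $\alpha$ in different cosets of $Y$ have different restrictions to this group, so the corresponding $J_\alpha$ are linearly independent on $V_a$. The $v_\fp$ are linearly independent too. Grouping \eqref{top} by coset and by partition, we see that it is non-zero on $V_a$ exactly when some sum $\sum_{\beta\in Y_\alpha}\beta(a)^{-1}$ is non-zero.

For $a\in\fA(F)$ this sum is $|Y_\alpha|>0$. So the maximal degree is $m-1$, and all assertions but the last follow. By \eqref{dual}, the sums attached to the other members are the Fourier coefficients of the characteristic function of $Y_\alpha$ at the non-trivial characters of $Y/X_F$. They all vanish if and only if $Y_\alpha=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except (3)]
By Theorem \ref{exact} and Lemma \ref{packet}, it remains to show in each case of (2) that $\beta\in Y_\alpha$ for all $\alpha\in\mathcal D_{\max}$ and $\beta\in Y$.

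(a) Let $I$ be the set of blocks of exponent $0$. If $\Pi\otimes\gamma^{-1}$ is conjugate self-dual, then $\gamma_E\in X$. So $\gamma$ has finite order and does not change exponents, and the conjugate self-dual blocks of this twist lie in $I$. On $\mathcal D$ we have $2m=k+o^+$, and $o^+(1)=|I|$. Hence $o^+(\alpha)=|I|$. Lemma \ref{count} gives $o^+(\alpha\beta)-o^-(\alpha\beta)=|I|$. So for $\alpha\beta$, as for $\alpha$, the blocks in $I$ are distinguished and the others form pairs of blocks of equal size. Thus $\beta\in Y_\alpha$.

(b) For $x\in\A_E^\times$, the matrix equal to $x$ on the diagonal block of size $n_j$ and to $1$ elsewhere fixes $\psi$. By uniqueness it scales the Whittaker functional, so $x^{n_j}$ has trivial image in $\fA$. Hence $\beta^{n_j}=1$. Also $\beta^2=\beta_E|_{\A_F^\times}$ lies in $X_F$. As $n_j$ is odd, $Y=X_F$.

(c) If (a) does not apply to $\Pi\otimes\alpha^{-1}$, this twist consists of one pair of characters. By Lemma \ref{count}, either the same is true for $\alpha\beta$, or $o^+(\alpha\beta)=o^-(\alpha\beta)=1$. In the latter case the central character of $\Pi$ restricts to both $\alpha^2$ and $(\alpha\beta)^2\eta$, which is impossible as $\beta^2=1$.
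\end{proof}

\subsection{A local global principle}

\begin{corollary}\label{lg}
Suppose that $\La(\Pi)$ is distinguished and that some $n_j$ is odd. Then $\pi\in\La(\Pi)$ is distinguished if and only if $\pi_v$ is $\SL_n(F_v)$-distinguished for every place $v$ of $F$.
\end{corollary}

\begin{proof}
The member $\pi_1$ is distinguished, hence locally distinguished. In each local packet the distinguished members form one $\GL_n(F_v)$-orbit. At non-split finite places this is \cite[Theorem 1.1]{AM}, at split places it follows from Schur's lemma, and packets of $\SL_n(\C)$ are singletons. So $\pi_a$ is locally distinguished exactly when $a\in\fA(\A_F)$. We saw that $Y=X_F$, so $\fA(\A_F)\cap\fA(E)=\fA(F)$ by \eqref{dual}.
\end{proof}

\section{Examples where the Whittaker condition is not necessary}

We prove Theorem \ref{main} (3). Let $n=4+2j$ with $j\geq0$. By Theorem \ref{exact} it suffices to find $\Pi$ and $\beta\in Y$ with $1\in\mathcal D_{\max}$ and $\beta\notin\mathcal D$. By an inert place we mean a finite unramified non-split place.

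By the density theorem for ray classes, there is a totally positive $b\in E^\times$ which generates a prime $\mathfrak P\ne\mathfrak P^\theta$, and is a square at the places above $2$ and at the finite places ramified in $E/F$. Let $\chi$ be the quadratic character of $E(\sqrt b)/E$. It is ramified only at $\mathfrak P$. Put $\beta=\chi|_{\A_F^\times}$. This character is ramified at the split prime below $\mathfrak P$, so $\beta\notin\{1,\eta\}$. It is unramified at the inert places and trivial at the other non-split places.

Choose unitary Hecke characters $\mu_1,\mu_2$ of $E$ which extend $\beta,\beta\eta$ and are trivial on $U=\prod_{w\text{ inert}}\mathcal O_w^\times$. This is possible because $U$ is compact and $\A_F^\times\cap E^\times U=F^\times(U\cap\A_F^\times)$. We have $\mu_i^*=\mu_i\beta_E$, and the four characters $\mu_i,\mu_i\beta_E$ are distinct.

The extension $E(\sqrt b,\sqrt{b^\theta})/F$ is dihedral of degree $8$. Embed its group in $\mathrm{PGL}_2(\C)$, and lift this to a two dimensional Galois representation by Tate's theorem. The restriction to $E$ has projective image $(\mathbb Z/2)^2$. It is thus irreducible and monomial, and defines a cuspidal representation $\sigma$ of $G_2$ fixed by $\chi$ and $\chi^\theta$. As $\sigma$ is a base change, $\sigma^*\simeq\sigma\otimes\gamma_E$ for some Hecke character $\gamma$ of $F$. By \S\ref{facts}, some twist of $\sigma$ is distinguished. Twisting further by characters trivial on $\A_F^\times$, we obtain distinct distinguished twists $\sigma_1,\dots,\sigma_j$. Put
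\[\Pi=\mu_1\boxplus\mu_1\beta_E\boxplus\mu_2\boxplus\mu_2\beta_E\boxplus\sigma_1\boxplus\dots\boxplus\sigma_j.\]
It is relevant, with $j+2$ orbits.

The block $\mu_2$ is $\beta\eta$-distinguished and $\mu_1$ is $\beta$-distinguished, so neither $\beta$ nor $\beta\eta$ lies in $\mathcal D$. For $\alpha\in\mathcal D$, no character block is then $\alpha$-distinguished, so $m(\alpha)\le j+2$. Hence $1\in\mathcal D_{\max}$.

Finally we extend $\beta$ to an element of $\fX$. At a split place take $(\beta_v,1)$, which fixes $\Pi_v$ because $\beta_E=\chi\chi^\theta$ fixes $\Pi$. At an inert place take $\chi_v$. It fixes the $\sigma_{i,v}$, and it permutes the four local characters, which are unramified with Satake parameters $1,1,-1,-1$. At the remaining places take the trivial character. Thus $\beta\in Y$, and the proof of Theorem \ref{main} is complete.

\end{document}
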